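\documentclass[11pt, reqno]{amsart}

\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\cl}{cl}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}

\title{Relative Bruhat decomposition of equivariant group embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setcounter{tocdepth}{1}

\begin{abstract}
Borel and Tits determined the rational Bruhat cells of a reductive group, together with their Zariski and topological closures. Chen and Li extended these results to the wonderful compactification of an adjoint group. We treat all normal equivariant embeddings of all connected reductive groups over an arbitrary field. We also treat non-normal locally linear embeddings over perfect fields, and smooth embeddings of quasi-reductive groups. For smooth embeddings the statements of Borel and Tits carry over. For singular embeddings they are false in general. We identify the abelian groups which measure the failure, and in terms of them we determine all rational orbits and their closures.
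\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over an arbitrary field $k$. Fix a maximal split torus $S$ and a minimal parabolic $k$-subgroup $P\supset S$, and write $W$ for the relative Weyl group. The model for this paper is the following theorem of Borel and Tits.

\begin{theorem}[{\cite[5.15]{BT65}, \cite[3.13, 3.15]{BT72}}]\label{BT}\leavevmode
\begin{enumerate}
\item The sets $P(k)wP(k)$, $w\in W$, form a partition of $G(k)$.
\item The varieties $PwP$, $w\in W$, are pairwise disjoint.
\item For infinite $k$, the set of $k$-points of the Zariski closure of $P(k)wP(k)$ is $\bigcup_{w'\leq w}P(k)w'P(k)$.
\item If $k$ is a non-discrete $T_1$ topological field, this union is also the closure of $P(k)wP(k)$ in the topology coming from $k$.
\end{enumerate}
\end{theorem}

Over algebraically closed fields, the decomposition and the order are known for many partial compactifications of $G$. For reductive monoids they are due to Renner \cite{Ren86} and to Pennell, Putcha and Renner \cite{PPR97}; see \cite{Ren95} for finite fields. For the wonderful compactification and toroidal embeddings they are due to Brion \cite{Bri98}, Springer \cite{Spr02}, and He and Thomsen \cite{HT07}. Over a general field, the classification of embeddings was studied by Huruguen \cite{Hur11}. The work closest to ours is that of Chen and Li \cite{CL25}, who proved analogues of all four parts of Theorem~\ref{BT} for the wonderful compactification of an adjoint group over any field.

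Our aim is to settle the same four questions for general groups and embeddings. From now on we allow $G$ to be \emph{quasi-reductive}, that is, smooth, connected, affine and without nontrivial split unipotent normal $k$-subgroups. This class contains the pseudo-reductive groups. Then $P$ and $P^-$ denote opposite minimal pseudo-parabolic $k$-subgroups with $P\cap P^-=Z:=Z_G(S)$, and $\Delta$ is the set of simple roots defined by $P$.

An \emph{embedding} of $G$ is a $G\times G$-variety $X$ containing $G$ as an open orbit. It is \emph{locally linear} if it is covered by stable open subsets that admit equivariant immersions into projectivizations of $G\times G$-modules. Normal embeddings are locally linear by Sumihiro's theorem (\cite[Theorems 2.5 and 3.8]{Sum75}; see also \cite[Theorems 1 and 2]{Bri17}). So are affine embeddings, such as reductive monoids, and closures of $G$ in spaces $\PP(\End V)$. We assume that we are in one of the following cases.
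\begin{itemize}
\item[(A)] $G$ is reductive and $X$ is normal.
\item[(B)] $G$ is reductive, $k$ is perfect and $X$ is locally linear.
\item[(C)] $G$ is quasi-reductive and $X$ is smooth.
\end{itemize}
The embedding need not be complete, quasi-projective or toroidal. The examples in \S\ref{hypotheses} show that the hypotheses in this list cannot be dropped.

Let $E\subset X(k)$ be the set of those limits $\lim_{t\to0}\lambda(t)$, $\lambda\in X_*(S)$, which exist in $X$, and let $\Lambda\subset E$ be the set of limits of dominant cocharacters. For $e\in E$, let $C_e\subset X_*(S)$ be the set of cocharacters with limit $e$. The group $W$ acts on $E$ by ${}^we=\dot we\dot w^{-1}$. We write $e\leq f$ if $e\in\overline{Sf}$. For $e\in\Lambda$ put
\[
I_e=\{\alpha\in\Delta\mid \langle\alpha,C_e\rangle=0\},\qquad
J_e=\{\alpha\in\Delta\setminus I_e\mid {}^{s_\alpha}e=e\}.
\]
These two sets are orthogonal (Lemma~\ref{cones}), so that
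\[
W_e=\{(uv,uv')\mid u\in W_{I_e},\ v,v'\in W_{J_e}\}
\]
is a subgroup of $W\times W$. Since $e$ commutes with $Z$, the orbit $Z_e=Ze$ is a quotient group of $Z$. We put
\[
A_e=Z(k)\backslash Z_e(k).
\]
The analogue of Theorem~\ref{BT}~(1) reads as follows.

\begin{theorem}[Section~\ref{secdecomp}]\label{decomp}
The set $\Lambda$ is finite. Each $A_e$ is an abelian quotient group of $Z_e(k)$, and it is trivial in case (C). For $e\in\Lambda$, $\xi=(a,b)W_e\in(W\times W)/W_e$ and $\epsilon=[z]\in A_e$, the set
\[
K(e,\xi,\epsilon)=P(k)\,\dot az\dot b^{-1}P^-(k)
\]
depends only on $(e,\xi,\epsilon)$, and $X(k)$ is the disjoint union of these sets. The $G(k)\times G(k)$-orbits in $X(k)$ are the sets $\bigcup_\xi K(e,\xi,\epsilon)$.
\end{theorem}

The corresponding geometric orbits are $O(e,\xi)=P\dot ae\dot b^{-1}P^-$.

\begin{theorem}[Section~\ref{secgeom}]\label{geom}
The varieties $O(e,\xi)$ are pairwise disjoint, and
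\[
O(e,\xi)(k)=\coprod_{\epsilon\in A_e}K(e,\xi,\epsilon).
\]
\end{theorem}

Each coset $\xi$ contains a unique pair $(a,b)$ such that $a$ and $b$ are longest in $aW_{J_e}$ and $bW_{J_e}$, and $b$ is shortest in $bW_{I_e}$. We call it the \emph{standard pair} of $\xi$. The next theorem gives the relative Bruhat order. It also shows that every closure relation is realized by a single rational cocharacter, even over a finite field.

\begin{theorem}[Section~\ref{secorder}]\label{order}
Let $e,f\in\Lambda$, $\xi\in(W\times W)/W_e$ and $\eta\in(W\times W)/W_f$, and let $(a,b)$ be the standard pair of $\xi$. The following conditions are equivalent.
\begin{enumerate}
\item $O(e,\xi)\subset\overline{O(f,\eta)}$.
\item $e\leq f$, and $\eta$ contains a pair $(c,d)$ with $c\leq a$ and $d\leq b$.
\item $\dot ae\dot b^{-1}=\lim_{t\to0}\mu(t)\,y\,\mu'(t)$ for some $y\in K(f,\eta,1)$ and $\mu,\mu'\in X_*(S)$.
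\end{enumerate}
For infinite $k$, the Zariski closure of each $K(f,\eta,\delta)$ has the same $k$-points as $\overline{O(f,\eta)}$.
\end{theorem}

We write $(e,\xi)\preceq(f,\eta)$ when these conditions hold. For $e\leq f$, the map $Z_f\to Z_e$, $zf\mapsto ze$, induces a homomorphism $\rho_{ef}\colon A_f\to A_e$.

\begin{theorem}[Section~\ref{sectop}]\label{top}
Let $k$ be a non-discrete $T_1$ topological field, and give each $A_e$ the quotient topology from $Z_e(k)$. The closure of $K(f,\eta,\delta)$ in $X(k)$ is the union of those $K(e,\xi,\epsilon)$ for which $(e,\xi)\preceq(f,\eta)$ and $\epsilon$ lies in the closure of the point $\rho_{ef}(\delta)$ in $A_e$.
\end{theorem}

We call $X$ \emph{unobstructed} if all the groups $A_e$ are trivial. Exactly in this case, each $O(e,\xi)(k)$ is a single rational orbit. Theorems~\ref{decomp}--\ref{top} then have the same form as Theorem~\ref{BT}. In particular they contain the results of \cite{CL25} (see Remark~\ref{wonderful}). Our last theorem determines the reductive groups for which this form is valid on every normal embedding.

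\begin{theorem}[Section~\ref{secobs}]\label{obs}\leavevmode
\begin{enumerate}
\item Smooth embeddings are unobstructed. So are normal embeddings of a reductive group $G$, if $G$ is split or $k$ is finite.
\item Let $G$ be reductive. All normal embeddings of $G$ are unobstructed if and only if
\[
Z_G(\lambda)(k)\longrightarrow (Z_G(\lambda)/R)(k)
\]
is surjective for every nontrivial $k$-cocharacter $\lambda$ of $G$ and every smooth connected normal $k$-subgroup $R\subset Z_G(\lambda)$ containing the image of $\lambda$.
\item Let $G$ be the quasi-split adjoint group of type ${}^2A_3$ attached to a separable quadratic extension $k'/k$. It has a normal projective embedding $X$ with $A_e\cong k^\times/N_{k'/k}(k'^\times)$ for some $e$. For $k=\mathbb Q$, the set $X(k)$ has infinitely many $G(k)\times G(k)$-orbits. For $k=\mathbb R$, the group $G(k)$ is not dense in $X(k)$.
\end{enumerate}
\end{theorem}

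The proofs in \cite{CL25} use the smoothness of the wonderful compactification and the structure of its boundary. We pass instead to an algebraic monoid, using Rittatore's observation that affine embeddings are monoids \cite{Rit98}, and we compute with weight spaces. The use of the Cartan decomposition at smooth points is taken from \cite{Bri98} and \cite{CL25}. Singular points are treated by Galois descent, which is where the groups $A_e$ arise. The lemmas of \S\ref{basepoints} and the rule \eqref{rule} are relative forms of basic facts of Putcha and Renner \cite{Put88,Ren86}. Over algebraically closed fields, Theorem~\ref{order}~(2) is a variant of the criteria in \cite{PPR97,Spr02,HT07}. For closures defined by rational cocharacters in general, see \cite{BHMR17}.

\subsection{Conventions and notation}
A variety is an integral separated $k$-scheme of finite type. We fix separable and algebraic closures $k_s\subset\bar k$. The action on an embedding is written $(g,h)\cdot x=gxh^{-1}$. Relations between expressions such as $PxP^-$ refer to $\bar k$-points. A bar denotes Zariski closure. In a topological field inversion is continuous, so the $k$-points of any variety carry a natural topology. For a $T_1$ field it is finer than the Zariski topology, and we denote closure in it by $\cl$.

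\section{Equivariant embeddings}

We first recall the structure theory of $G$. We then reduce to the case where $X$ is open in a monoid of matrices, and describe the set $E$ in that case.

\subsection{Group setup}
For a cocharacter $\lambda$ of $G$, let $L(\lambda)$ be its centralizer, let $U(\lambda)$ be the subgroup of those $g$ with $\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}=1$, and let $P(\lambda)=L(\lambda)\ltimes U(\lambda)$. These groups are smooth and connected, $U(\lambda)$ is split unipotent, and multiplication $U(\lambda)\times L(\lambda)\times U(-\lambda)\to G$ is an open immersion \cite[\S2.1]{CGP15}.

The unipotent $k$-radical of $G$ is wound, so $S$ centralizes it \cite[B.4.4]{CGP15}. The structure theory of \cite[\S C.2]{CGP15} therefore takes the same form as for reductive groups \cite[\S21]{Bor91}. Let $N=N_G(S)$. The non-divisible roots of $S$ in $G$ form a root system $\Phi=\Phi^+\sqcup\Phi^-$ with basis $\Delta$ and Weyl group $W=N(k)/Z(k)$. We write $\dot w\in N(k)$ for a representative of $w$, and $U_{(\alpha)}$ for the root group of $\alpha\in\Phi$.

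For $I\subset\Delta$, let $\Phi_I$ and $W_I$ be the subsystem and the subgroup that it generates. Any dominant $\lambda$ that vanishes on exactly the simple roots in $I$ defines the groups $L_I=L(\lambda)$, $U_I=U(\lambda)$, $U_I^-=U(-\lambda)$, $P_I=P(\lambda)$ and $P_I^-=P(-\lambda)$. We put $U=U_\emptyset$, $U^-=U^-_\emptyset$ and $P_\alpha=P_{\{\alpha\}}$. We use the following facts, and their analogues for $P^-$.
\begin{itemize}
\item[(G1)] The groups $P(k)$ and $N(k)$ form a Tits system in $G(k)$. The subgroups containing $P(k)$ are the groups $P_I(k)=P(k)W_IP(k)$.
\item[(G2)] For $\alpha\in\Delta$ we have $P_\alpha(k)=P(k)\sqcup P(k)\dot s_\alpha U_{(\alpha)}(k)$, and $P\dot s_\alpha U_{(\alpha)}$ is dense in $P_\alpha$. The set $U_{(-\alpha)}(k)\setminus\{1\}$ is nonempty and is contained in $U_{(\alpha)}(k)\dot s_\alpha Z(k)U_{(\alpha)}(k)$.
\end{itemize}

\subsection{Reduction to monoids}\label{reduction}

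\begin{lemma}\label{monoid}
Suppose that $X$ has an equivariant immersion into $\PP(V_0)$ for a $G\times G$-module $V_0$. Put $\hat G=G\times\Gm$. There are a faithful representation $V$ of $\hat G$, a $\hat G\times\hat G$-stable open subset $\hat X$ of the closure of $\hat G$ in $\End V$, and an equivariant $\Gm$-torsor $q\colon\hat X\to X$ extending the projection $\hat G\to G$.
\end{lemma}

\begin{proof}
Let $v\in V_0$ lie over $1\in G$. After twisting $V_0$ by a character, we may assume that the diagonal of $G\times G$ fixes $v$. Let $\hat X\subset V_0\setminus\{0\}$ be the preimage of $X$, and let $M$ be its closure in $V_0$. The map $(g,t)\mapsto t\cdot(g,1)v$ makes $\hat X$ and $M$ into embeddings of $\hat G$. The algebra $k[M]\subset k[\hat G]$ is generated by a finite-dimensional subspace $V$ that is stable under left and right translations. The matrix coefficients of the right regular action on $V$ span $V$. Hence the image of $k[\End V]\to k[\hat G]$ is $k[M]$, and $M$ is identified with the closure of $\hat G$ in $\End V$.
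\end{proof}

Theorems~\ref{decomp}--\ref{top} can be checked on a finite cover of $X$ by stable open subsets. Indeed, a stable open subset containing a point $x$ contains every orbit which has $x$ in its closure. So we may assume that Lemma~\ref{monoid} applies.

The torsor $q$ is Zariski locally trivial. Thus $\hat X$ is normal or smooth if $X$ is, and $q$ is surjective on $k$-points. Taking preimages under $q$ gives bijections on rational orbits and on geometric orbits, and commutes with both kinds of closure. For $\lambda\in C_e$ there is a unique $n\in\mathbb Z$ such that $(\lambda(t),t^n)$ has a limit $\hat e$ in $\hat X$. This limit is idempotent, and a fibre of $q$ contains at most one idempotent, so $\hat e$ depends only on $e$. It follows that $q$ identifies the ordered sets $E$ and $\Lambda$, the $W$-actions and the sets $C_e$ of the two embeddings. Finally $q^{-1}(Z_e)=(Z\times\Gm)\hat e$, so $q$ also identifies the sets $A_e$ and their topologies. We may therefore replace $(G,X)$ by $(\hat G,\hat X)$.

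\emph{Until the end of Section~\ref{sectop}, $G$ is a closed subgroup of $\GL(V)$, the monoid $M$ is its closure in $\End V$, and $X$ is a stable open subset of $M$.}

\subsection{Base points}\label{basepoints}
Let $\Pi$ be the set of weights of $S$ in $V$. A cocharacter has a limit in $M$ if and only if it is nonnegative on $\Pi$. Each $e\in E$ is thus the $S$-equivariant projector onto $\bigoplus_{\chi\in\Pi_e}V_\chi$ for a subset $\Pi_e\subset\Pi$, and
\[
C_e=\{\lambda\in X_*(S)\mid \lambda=0\text{ on }\Pi_e\text{ and }\lambda>0\text{ on }\Pi\setminus\Pi_e\}.
\]
In particular $E$ is finite, $C_e$ is closed under addition, and the annihilator of $C_e$ in $X^*(S)_{\mathbb Q}$ is the span of $\Pi_e$. We have $e\leq f$ if and only if $ef=e$, that is, $\Pi_e\subset\Pi_f$. In that case the map $Z_f\to Z_e$ is multiplication by $e$.

\begin{lemma}\label{cones}
Let $e\in\Lambda$, and put $\Delta_e=I_e\sqcup J_e$.
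\begin{enumerate}
\item The stabilizer of $e$ in $W$ is $W_{\Delta_e}$. It is also the stabilizer of some dominant $\lambda_e\in C_e$. Every root in $\Phi^+\setminus\Phi_{\Delta_e}$ is positive on $C_e$.
\item The sets $I_e$ and $J_e$ are orthogonal, and the pointwise stabilizer of $\Pi_e$ in $W$ is $W_{J_e}$.
\item If $e\leq f\in E$ and $\mu\in C_f$, then $u\mu$ is dominant for some $u\in W_{J_e}$. Each $W$-orbit in $E$ meets $\Lambda$ exactly once.
\item Some dominant $\lambda'_e\in C_e$ is positive on $\Delta\setminus I_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $W'$ be the stabilizer of $e$. Take a dominant $\lambda\in C_e$ and put $\lambda_e=\sum_{w\in W'}w\lambda\in C_e$. An element of $W$ that fixes a point of $C_e$ fixes $e$, so the stabilizer of $\lambda_e$ is $W'$. Let $\beta\in\Phi^+$. If $s_\beta\in W'$, then $\beta$ vanishes on $\lambda_e$. Otherwise $\beta$ has no zero on $C_e$. It then has constant sign on $C_e$, which is positive because $\lambda$ is dominant. Hence $\lambda_e$ is dominant, and $W'$ is generated by the simple reflections that it contains.

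(2) The span $F$ of $\Pi_e$ is stable under $W_{\Delta_e}$, and $F\cap\Delta=I_e$. For $\alpha\in J_e$ and $\chi\in F$ we get $\chi-s_\alpha\chi\in F\cap\mathbb Q\alpha=0$. So $W_{J_e}$ fixes $F$ pointwise, and $I_e\perp J_e$. The pointwise stabilizer of $F$ lies in $W_{\Delta_e}=W_{I_e}\times W_{J_e}$, and $W_{I_e}$ acts faithfully on $F$. This proves (2).

(3) For $u\in W_{J_e}$ we have $e\leq{}^uf$, so $\lambda_e+n\,u\mu\in C_e$ for all $n\geq0$. By (1) and the definition of $I_e$, the cocharacter $u\mu$ is nonnegative on $\Delta\setminus J_e$. We choose $u$ so that it is also nonnegative on $J_e$.

Every $W$-orbit in $E$ clearly meets $\Lambda$. Suppose that ${}^we$ is the limit of a dominant $\mu$. By what we have just shown, $uw^{-1}\mu\in C_e$ is dominant for some $u\in W_{J_e}$. It must equal $\mu$, so ${}^we=e$.

(4) Choose $\mu\in C_e$ on which a root vanishes only if it vanishes on all of $C_e$, and apply (3) with $f=e$.
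\end{proof}

Let $e\in E$ and $\lambda\in C_e$. Passing to the limit $t\to0$ shows that
\begin{equation}\label{absorb}
eU(\lambda)=\{e\}=U(-\lambda)e,\qquad le=el\quad(l\in L(\lambda)).
\end{equation}
We identify $\GL(eV)$ with the set of endomorphisms that have the same image and kernel as $e$. Put
\[
\Omega_e=\{x\in M\mid exe\in\GL(eV)\},\qquad H_e=L(\lambda)e.
\]
The group $H_e$ is closed in $\GL(eV)$. The open set $\Omega_e$ contains $U(\lambda)L(\lambda)U(-\lambda)$ as a dense subset, on which $e(ulu^-)e=le$. Hence $exe\in H_e$ for all $x\in\Omega_e$. It follows that $H_e=M\cap\GL(eV)$ as a set, so $H_e$ does not depend on $\lambda$. It also follows that $\Omega_e\subset X$, since $X$ is open and stable and $\lambda(t)x\lambda(t)$ tends to $exe\in H_e\subset X$.

\begin{lemma}\label{stab}
Let $e\in\Lambda$.
\begin{enumerate}
\item For $\beta\in\Phi^-\setminus\Phi_{I_e}$ we have $U_{(\beta)}e=\{e\}=eU_{(-\beta)}$. For $w\in W_{J_e}$ we have $\dot we=e\dot w\in Z(k)e$.
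\item The stabilizers of $eV$ and $\ker e$ in $G(k)$ are $P^-_{\Delta_e}(k)$ and $P_{\Delta_e}(k)$ respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion of (1) follows from \eqref{absorb} for $\lambda'_e$. For $\alpha\in J_e$ it gives $U_{(-\alpha)}e=\{e\}$, and conjugation by $\dot s_\alpha$ gives $U_{(\alpha)}e=\{e\}$. By (G2) we get $\dot s_\alpha e\in Z(k)e$.

By \eqref{absorb} for $\lambda_e$, the stabilizer of $eV$ contains $P^-_{\Delta_e}(k)$. By (G1) it equals $P_I^-(k)$ for some $I\supset\Delta_e$. Then $W_I$ preserves $\Pi_e$, so $I=\Delta_e$. The same argument applies to $\ker e$.
\end{proof}

\section{Relative Bruhat decomposition}\label{secdecomp}

In this section we prove Theorem~\ref{decomp}. We first show that each $G(k)\times G(k)$-orbit meets some $Z_e(k)$, and then decompose these orbits under $P(k)\times P^-(k)$.

\subsection{$G(k)\times G(k)$-orbits}
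We use the Cartan decomposition of Bouthier, \v Cesnavi\v cius and Scavia \cite[Theorem 6.2.2]{BCS25}: for a quasi-reductive group $G$ over any field $k$,
\[
G(k(\!(t)\!))=\bigcup_{\lambda\in X_*(S)\text{ dominant}}G(k[[t]])\,\lambda(t)\,G(k[[t]]).
\]
Cases (A) and (B) need only the classical case of a reductive group over an algebraically closed field.

\begin{lemma}\label{cartan}
If $X$ is smooth or $k=\bar k$, then $X(k)=G(k)\Lambda G(k)$.
\end{lemma}

\begin{proof}
Let $x\in X(k)$. There is $\gamma\in X(k[[t]])\cap G(k(\!(t)\!))$ with $\gamma(0)=x$. If $k=\bar k$, normalize a curve through $x$ that meets $G$. If $X$ is smooth, take a nonzero $h\in\widehat{\mathcal O}_{X,x}\cong k[[x_1,\dots,x_n]]$ in the ideal of $X\setminus G$. Substitute $x_i=t^{m_i}$, where the $m_i>0$ are chosen so that exactly one monomial of $h$ has minimal weight.

Write $\gamma=g_1\lambda(t)g_2$ with $g_i\in G(k[[t]])$ and $\lambda$ dominant. Then $\lambda(t)\in X(k[[t]])$, so $\lambda$ has a limit $e\in\Lambda$, and $x=g_1(0)\,e\,g_2(0)$.
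\end{proof}

The next lemma is the only use of normality other than Sumihiro's theorem. It is a form of the local structure theorem (compare \cite{Tim03}) that is valid in any characteristic.

\begin{lemma}\label{normal}
Assume that we are in case (A).
\begin{enumerate}
\item For $e\in E$ and $\lambda\in C_e$, the kernel $R$ of $L(\lambda)\to H_e$ is smooth and connected. So is the kernel $R\cap Z$ of $Z\to Z_e$.
\item If $k=k_s$, then $X(k)=G(k)\Lambda G(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $X_{k_s}$ is normal, we may prove both parts over $k_s$. The variety $\Omega_e$ is normal. Hence, if a morphism $\Omega_e\to Y$ lifts along a finite morphism $Y'\to Y$ over a dense open subset, the lift extends to $\Omega_e$.

(1) Put $L=L(\lambda)$. The smooth connected normal subgroup $(R_{\bar k})^0_{\mathrm{red}}$ of the split reductive group $L_{\bar k}$ is generated by root groups and a subtorus of a split maximal torus. So it descends to a subgroup $R'\subset R$ over $k_s$, and $L/R'\to H_e$ is finite. The map $ulu^-\mapsto lR'$ on $U(\lambda)LU(-\lambda)$ lifts $x\mapsto exe$, so it extends to $\psi\colon\Omega_e\to L/R'$. By density, $\psi$ is equivariant for left multiplication by $L$. Since $\lambda$ factors through $R'$, we have $\psi(e)=\lim_{t\to0}\psi(\lambda(t))=1$. The stabilizer $R$ of $e$ thus fixes $1\in L/R'$, and $R=R'$.

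The group $R\cap Z$ is the fixed subgroup of a torus acting on $R$. It is therefore smooth and connected too.

(2) Here $S$ is a maximal torus, so $\Lambda$ does not change on passing to $\bar k$. Let $x\in X(k)$. By Lemma~\ref{cartan} we have $x\in G(\bar k)eG(\bar k)$ with $e\in\Lambda$. Since $G(k)$ is dense in $G$, we may assume that $x\in\Omega_e$. As $x$ and $e$ have the same rank,
\begin{equation}\label{schur}
x=\bigl(xe(exe)^{-1}\bigr)\cdot(exe)\cdot\bigl((exe)^{-1}ex\bigr),
\end{equation}
where inverses are taken in $\GL(eV)$.

Consider the orbit map $U_{\Delta_e}\to\End V$, $u\mapsto ue$. Its image is closed because $U_{\Delta_e}$ is unipotent \cite[4.10]{Bor91}. Its stabilizer is finite by Lemma~\ref{stab}~(2) over $\bar k$. Hence this map is finite. The morphism $y\mapsto ye(eye)^{-1}$ on $\Omega_e$ sends $ulu^-\in U_{\Delta_e}L_{\Delta_e}U^-_{\Delta_e}$ to $ue$, so it lifts to a $k$-morphism $\Omega_e\to U_{\Delta_e}$. Thus the first factor of \eqref{schur} is $ue$ with $u\in U_{\Delta_e}(k)$. In the same way the third is $eu^-$ with $u^-\in U^-_{\Delta_e}(k)$. By (1), the second is $le$ with $l\in L_{\Delta_e}(k)$. So $x=uleu^-$.
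\end{proof}

\begin{lemma}\label{comm}
Assume that we are in case (A) or (B). Let $e\in E$, $\lambda\in C_e$, $L=L(\lambda)$ and $z\in Z_e(k)$.
\begin{enumerate}
\item $H_e(k)=L(k)Z_e(k)$.
\item If $h\in H_e(k)$ normalizes $Z_e$, then $hzh^{-1}\in Z(k)z$. In particular $A_e$ is an abelian group.
\item $U_{(\beta)}(k)z=zU_{(\beta)}(k)$ for every root $\beta\in\Phi$ of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The homomorphism $\pi\colon L\to H_e$ is surjective on $k_s$-points. This follows from Lemma~\ref{normal} in case (A), and from $k_s=\bar k$ in case (B). Let $T\supset S$ be a maximal $k$-torus. Let $L'$ be the product of the almost simple factors of $L_{k_s}$ on which $\pi$ is nontrivial. It is Galois-stable, so $L^\flat=TL'$ is a reductive $k$-subgroup. The group $L(k_s)$ is generated by $T(k_s)$ and the $k_s$-points of the absolute root groups. Hence $\pi(L^\flat(k_s))=H_e(k_s)$.

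The kernel of $\pi$ on $L^\flat(\bar k)$ is a closed normal subgroup that contains no almost simple factor, so it is central. For each $h\in H_e(k)$ choose a lift $\tilde h\in L^\flat(k_s)$. The Galois conjugates of $\tilde h$ differ from it by central elements. So conjugation by $\tilde h$ is a $k$-automorphism of $L^\flat$, and the commutator of two such lifts lies in $L^\flat(k)$. Moreover,
\begin{equation}\label{inZ}
l\in L^\flat(\bar k)\ \text{ and }\ \pi(l)\in Z_e(\bar k)\quad\Longrightarrow\quad l\in Z(\bar k),
\end{equation}
because $s\mapsto[l,s]$ then maps the connected group $S$ into the finite centre of $L'$.

(1) The pairs formed by a minimal parabolic $k$-subgroup of $L^\flat$ and a maximal split torus in it are conjugate under $L^\flat(k)$ \cite[\S20]{Bor91}. So there is $l\in L^\flat(k)$ such that $l^{-1}\tilde h$ normalizes both $P\cap L^\flat$ and $S$. Then $l^{-1}\tilde h\in Z(k_s)$, and $l^{-1}h\in Z_e(k)$.

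(2) By \eqref{inZ}, the commutator $[\tilde h,\tilde z]$ lies in $Z(k)$.

(3) The group $U_{(\beta)}$ lies in an almost $k$-simple factor of $L$. So either $\pi$ kills it, and both sides equal $\{z\}$, or it lies in $L'$. In the second case $\tilde z$ normalizes $U_{(\beta)}(k)$, since by \eqref{inZ} it induces a $k$-automorphism of $L^\flat$ which is the identity on $S$.
\end{proof}

For $e\in\Lambda$, call $z\in Z_e(k)$ \emph{admissible} if
\begin{equation}\label{adm}
U_{(\beta)}(k)z=zU_{(\beta)}(k)\quad(\beta\in\Phi_{I_e}),\qquad
nzn^{-1}\in Z(k)z\quad(n\in N(k)\cap L_{I_e}(k)).
\end{equation}
Elements of $Z(k)e$ are always admissible. In cases (A) and (B) all elements of $Z_e(k)$ are admissible, by Lemma~\ref{comm} for $\lambda=\lambda'_e$.

\begin{proposition}\label{Gorbits}
Every $G(k)\times G(k)$-orbit in $X(k)$ contains an admissible element of $Z_e(k)$ for some $e\in\Lambda$.
\end{proposition}

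\begin{proof}
In case (C) this is Lemma~\ref{cartan}. In cases (A) and (B), choose a maximal $k$-torus $T\supset S$ and a Borel subgroup $B$ with $T_{k_s}\subset B\subset P_{k_s}$. Let $x\in X(k)$. By Lemma~\ref{normal} or Lemma~\ref{cartan} over $k_s$, we can write $x=geh^{-1}$, where $g,h\in G(k_s)$ and $e$ is the limit of a dominant cocharacter $\mu$ of $T_{k_s}$.

By Lemma~\ref{stab}~(2) over $k_s$, the stabilizers in $G(k_s)$ of the image and the kernel of $e$ are the groups of $k_s$-points of parabolic subgroups $Q^-\supset B^-$ and $Q\supset B$. The image and the kernel of $x$ are Galois-stable. Hence $gQ^-g^{-1}$ and $hQh^{-1}$ are defined over $k$. After translating $x$ by $G(k)\times G(k)$, we may assume that they contain $P^-$ and $P$ respectively. They then contain $B^-$ and $B$, which forces $g\in Q^-(k_s)$ and $h\in Q(k_s)$.

Now $e$ is the projector onto the image of $x$ along its kernel, so $e$ is defined over $k$. The sum of the Galois conjugates of $\mu$ is then a cocharacter of $S$ with limit $e$. Thus $e\in E$ and $x\in H_e(k)$. After conjugating by $N(k)$ we have $e\in\Lambda$, and Lemma~\ref{comm}~(1) finishes the proof.
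\end{proof}

\subsection{$P(k)\times P^-(k)$-orbits}
Fix a regular dominant $\nu\in X_*(S)$ that takes distinct values on $\Pi$, and order $\Pi$ by these values. For $u\in U$ the operator $u-1$ strictly raises weights, and for $u\in U^-$ it strictly lowers them.

Call an endomorphism $x$ of $V_{\bar k}$ \emph{monomial} if there is an injection $\phi$ from a subset of $\Pi$ to $\Pi$ such that $x$ maps $V_\chi$ isomorphically onto $V_{\phi(\chi)}$ when $\phi(\chi)$ is defined, and kills $V_\chi$ otherwise. We call $\phi$ the \emph{shape} of $x$.

\begin{lemma}\label{monomial}\leavevmode
\begin{enumerate}
\item For $e\in\Lambda$, $z\in Z_e(\bar k)$ and $a,b\in W$, the element $\dot az\dot b^{-1}$ is monomial. Its shape is the restriction of $ab^{-1}$ to $b\Pi_e$. This shape determines $e$ and $(a,b)W_e$.
\item If $x$ and $x'$ are monomial and $x'\in UxU^-$, then $x=x'$.
\end{enumerate}
\end{lemma}

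\begin{proof}
(1) Only the last assertion needs proof, and we use Lemma~\ref{cones}. The domain $b\Pi_e$ determines ${}^be$, hence $e$ and $bW_{\Delta_e}$. Since $W_e$ contains the diagonal of $W_{\Delta_e}\times W_{\Delta_e}$, we may regard $b$ as fixed. The shape then determines $a|_{\Pi_e}$, hence $aW_{J_e}$.

(2) Write $ux=x'v$ with $u\in U$ and $v\in U^-$, and let $\phi$ and $\phi'$ be the two shapes. The block $V_\chi\to V_{\phi(\chi)}$ of $ux$ equals that of $x$, so it is nonzero. Computing this block for $x'v$ gives $\phi(\chi)=\phi'(\chi')$ for some $\chi'\leq\chi$. By symmetry, $\phi$ and $\phi'$ have the same image, on which $\phi'^{-1}\leq\phi^{-1}\leq\phi'^{-1}$. So $\phi=\phi'$. The block of $x'v$ just considered now equals that of $x'$, whence $x=x'$.
\end{proof}

Let $f\in\Lambda$, let $z\in Z_f(k)$ be admissible, and let $x=\dot cz\dot d^{-1}$ with $c,d\in W$. Lemma~\ref{stab} and \eqref{adm} give
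\begin{equation}\label{rule}
\begin{aligned}
U_{(c\beta)}(k)\,x&=\{x\}=x\,U_{(-d\beta)}(k)&&\text{if }\beta\in\Phi^-\setminus\Phi_{I_f},\\
U_{(c\beta)}(k)\,x&=x\,U_{(d\beta)}(k)&&\text{if }\beta\in\Phi_{I_f}.
\end{aligned}
\end{equation}
Let $\alpha\in\Delta$. Replacing $c$ by $s_\alpha c$ changes the sign of $\beta=c^{-1}\alpha$. Hence
\begin{equation}\label{small}
U_{(\alpha)}(k)\,x'\subset x'P^-(k)\quad\text{for at least one }x'\in\{x,\dot s_\alpha x\}.
\end{equation}
If $z=f$, then \eqref{rule} and \eqref{small} also hold for $\bar k$-points. Statements about the left action have mirror images for the right action, in which $P$ and $P^-$ are exchanged. They follow from \eqref{rule} in the same way.

\begin{proof}[Proof of Theorem~\ref{decomp}]
We have seen that $\Lambda$ is finite. Let $z\in Z_e(k)$ be admissible. By \eqref{adm} and Lemma~\ref{stab}~(1), the set $P(k)\dot az\dot b^{-1}P^-(k)$ depends only on $\xi=(a,b)W_e$ and on the class $[z]$. For $x=\dot az\dot b^{-1}$ and $\alpha\in\Delta$, it follows from \eqref{small} and (G2) that
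\[
P_\alpha(k)\,x\,P^-(k)=P(k)\,x\,P^-(k)\cup P(k)\,\dot s_\alpha x\,P^-(k).
\]
So $\bigcup_\xi K(e,\xi,[z])$ is stable under $G(k)$ on the left, and likewise on the right. It therefore equals $G(k)zG(k)$. By Proposition~\ref{Gorbits}, these sets cover $X(k)$.

Now let $e'\in\Lambda$, let $z'\in Z_{e'}(k)$ be arbitrary, and suppose that $x'=\dot a'z'\dot b'^{-1}$ lies in $P(k)xP^-(k)$. By Lemma~\ref{monomial}~(2) we have $x'\in Z(k)xZ(k)$. By Lemma~\ref{monomial}~(1) it follows that $e'=e$ and $(a',b')\in\xi$. We may then take $(a,b)=(a',b')$, and we obtain $z'\in Z(k)zZ(k)=Z(k)z$. This proves disjointness.

In case (C), the sets with $z=e$ already cover $X(k)$, by Lemma~\ref{cartan}. Applied to $x'=z'$, the previous paragraph shows that $Z_{e'}(k)=Z(k)e'$. So all $A_e$ are trivial, and in this case too every element of $Z_e(k)$ is admissible. In cases (A) and (B), $A_e$ is an abelian group by Lemma~\ref{comm}.
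\end{proof}

\section{Geometric refinement}\label{secgeom}

Lemma~\ref{monomial} holds over $\bar k$, so it also separates the geometric orbits.

\begin{proof}[Proof of Theorem~\ref{geom}]
By Lemma~\ref{monomial}~(2), all monomial elements of a $P\times P^-$-orbit have the same shape. By Lemma~\ref{monomial}~(1), the orbits $O(e,\xi)$ are therefore pairwise disjoint. Since $Z_e(k)\subset Z(\bar k)e$, we have $K(e,\xi,\epsilon)\subset O(e,\xi)(k)$ for all $\epsilon$. The formula for $O(e,\xi)(k)$ now follows from Theorem~\ref{decomp}.
\end{proof}

\section{Relative Bruhat order}\label{secorder}

In this section we prove Theorem~\ref{order}. The necessity of the combinatorial condition is Proposition~\ref{necessary}, and its sufficiency is Proposition~\ref{limit}.

\subsection{A stable neighbourhood of a base point}
Let $e\in\Lambda$, and write $\Pi_e=\{\chi_1<\dots<\chi_m\}$. Let $e_j$ be the $S$-equivariant projector onto $V_{\chi_1}\oplus\dots\oplus V_{\chi_j}$. Consider the open set
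\[
\Omega_e^0=\{x\in M\mid e_jxe_j\in\GL(e_jV)\text{ for }1\leq j\leq m\}\subset\Omega_e.
\]
By block Gaussian elimination, $x$ lies in $\Omega^0_e$ if and only if $exe=v\,r\,v^-$, where $r\in\prod_j\GL(V_{\chi_j})$ and $v,v^-\in\GL(eV)$ are block unipotent, raising and lowering weights respectively. The factor $r=r_e(x)$ is unique, and $r_e$ is a $k$-morphism.

\begin{lemma}\label{chart}
The set $\Omega_e^0$ is stable under $P\times P^-$. It contains $Z_e$, on which $r_e$ is the identity. If $O(f,\eta)$ meets $\Omega^0_e$, then
\begin{enumerate}
\item $e\leq f$, and $\eta$ meets $W_{J_e}\times W_{J_e}$;
\item $r_e(K(f,\eta,[z]))\subset Z(k)ez$ for every $z\in Z_f(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{absorb}, $P$ preserves $\ker e$ and $P^-$ preserves $eV$. So for $u\in U$, $u^-\in U^-$ and $z_1,z_2\in Z$,
\[
e(uz_1xz_2u^-)e=(eue)\,z_1(exe)z_2\,(eu^-e).
\]
Hence $\Omega_e^0$ is stable, and $r_e(uz_1xz_2u^-)=z_1r_e(x)z_2$. By induction on $j$, a monomial element $x\in M$ lies in $\Omega_e^0$ if and only if its shape is defined on $\Pi_e$ and is the identity there. In that case $r_e(x)=exe$.

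Suppose that $O(f,\eta)$ meets $\Omega_e^0$, and let $(c,d)\in\eta$. Then $\dot cf\dot d^{-1}\in\Omega_e^0$. So $e\leq{}^df$, and $cd^{-1}\in W_{J_e}$ by Lemma~\ref{cones}~(2). By Lemma~\ref{cones}~(3) there is $w\in W_{J_e}$ with ${}^{wd}f\in\Lambda$, and then ${}^{wd}f=f$. Thus $e={}^we\leq f$ and $wd\in W_{\Delta_f}$. The pair $(cd^{-1}w^{-1},w^{-1})$ lies in $\eta$, which proves (1).

For (2) we may now take $c,d\in W_{J_e}$. By Lemma~\ref{stab}~(1) and \eqref{adm}, we have $e\dot cz\dot d^{-1}e\in Z(k)ezZ(k)=Z(k)ez$. The equivariance of $r_e$ gives the claim.
\end{proof}

\subsection{Action of parabolic subgroups}
We order $W\times W$ by the product of the Bruhat orders.

\begin{proposition}\label{necessary}
In Theorem~\ref{order}, condition (1) implies condition (2).
\end{proposition}

\begin{proof}
Let $x=\dot cf\dot d^{-1}$ with $(c,d)\in\eta$, let $\alpha\in\Delta$, and let $x'$ be as in \eqref{small}. Since $P\dot s_\alpha U_{(\alpha)}$ is dense in $P_\alpha$, the orbit $P\dot s_\alpha x'P^-$ is dense in $P_\alpha x'P^-=P_\alpha xP^-$. Therefore
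\[
\dot s_\alpha\,\overline{O(f,\eta)}\subset\overline{O(f,\eta)}\cup\overline{O(f,(s_\alpha,1)\eta)}.
\]
This holds for every coset $\eta$. We apply it and its mirror image along reduced expressions of $a$ and $b$. Under condition (1), this gives
\[
e\in\dot a^{-1}\,\overline{O(f,\eta)}\,\dot b\subset\bigcup_{(a',b')\leq(a,b)}\overline{O(f,(a',b')^{-1}\eta)}.
\]
So one of the orbits on the right meets the open neighbourhood $\Omega_e^0$ of $e$. By Lemma~\ref{chart}, we have $e\leq f$ and $(a'v,b'v')\in\eta$ for some $(a',b')\leq(a,b)$ and $v,v'\in W_{J_e}$. As $a$ and $b$ are longest in their cosets modulo $W_{J_e}$, the lifting property of the Bruhat order gives $a'v\leq a$ and $b'v'\leq b$.
\end{proof}

For the converse we need a statement about rational points.

\begin{lemma}\label{product}
Let $f\in\Lambda$ and $z\in Z_f(k)$, and let $a,b\in W$ be arbitrary. If $\eta\in(W\times W)/W_f$ contains a pair $\leq(a,b)$, then $K(f,\eta,[z])$ is contained in
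\[
Y(a,b):=P(k)\dot aP(k)\;z\;P^-(k)\dot b^{-1}P^-(k).
\]
\end{lemma}

\begin{proof}
Write $K(\eta)$ for $K(f,\eta,[z])$, and let $D(a,b)$ be the set of cosets that contain a pair $\leq(a,b)$. We use induction on $l(a)+l(b)$, the case $a=b=1$ being trivial. By left--right symmetry we may assume that $a=sa'>a'$, where $s=s_\alpha$ is a simple reflection. Let $s$ act on cosets through the first factor. Then
\[
Y(a,b)=P(k)\dot sP(k)\,Y(a',b),\qquad D(a,b)=D(a',b)\cup sD(a',b).
\]
By induction, $K(\eta)\subset Y(a,b)$ for all $\eta\in sD(a',b)$.

It remains to treat $\eta\in D(a',b)$ with $s\eta\notin D(a',b)$. Choose $(c,d)\in\eta$ with $(c,d)\leq(a',b)$, and put $\beta=c^{-1}\alpha$. Then $\beta>0$, since otherwise $(sc,d)<(c,d)$. If $\beta\in\Phi_{I_f}$, then also $d\beta>0$, since otherwise $s\eta$ would contain $(c,ds_\beta)<(c,d)$. Applying \eqref{rule} to $-\beta$, we get $U_{(-\alpha)}(k)x\subset xP^-(k)$ for $x=\dot cz\dot d^{-1}$. Take $u\neq1$ in $U_{(-\alpha)}(k)$. Then $u\in P(k)\dot sP(k)$ by (G2), and $x\in Y(a',b)$ by induction. So $ux$ lies in $K(\eta)\cap Y(a,b)$, and hence $K(\eta)\subset Y(a,b)$.
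\end{proof}

\begin{proposition}\label{limit}
Assume condition (2) of Theorem~\ref{order}. For every $z\in Z_f(k)$ there are $y\in K(f,\eta,[z])$ and $\mu,\mu'\in X_*(S)$ such that
\[
\lim_{t\to0}\mu(t)\,y\,\mu'(t)=\dot a\,ez\,\dot b^{-1}.
\]
\end{proposition}

\begin{proof}
We have $U^-=U^-_{I_e}\rtimes(U^-\cap L_{I_e})$. Since $b$ is shortest in $bW_{I_e}$, the element $\dot b$ conjugates $U^-\cap L_{I_e}$ into $U^-$. Hence
\[
Y(a,b)=P(k)\,\dot a\,U(k)\,z\,U^-_{I_e}(k)\,\dot b^{-1}P^-(k).
\]
By Lemma~\ref{product}, the orbit $K(f,\eta,[z])$ contains an element $y=\dot auzu^-\dot b^{-1}$ with $u\in U(k)$ and $u^-\in U_{I_e}^-(k)$. Choose $n>0$ so large that $\nu'=n\lambda'_e-\nu$ is positive on $\Phi^+\setminus\Phi_{I_e}$. As $z$ commutes with $S$,
\[
\nu(t)\,uzu^-\,\nu'(t)=\bigl(\nu(t)u\nu(t)^{-1}\bigr)\cdot\lambda'_e(t)^nz\cdot\bigl(\nu'(t)^{-1}u^-\nu'(t)\bigr).
\]
The three factors tend to $1$, $ez$ and $1$. So we can take $\mu=a\nu$ and $\mu'=b\nu'$.
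\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{order}]
Proposition~\ref{necessary} gives (1)$\Rightarrow$(2), and Proposition~\ref{limit} with $z=f$ gives (2)$\Rightarrow$(3). The implication (3)$\Rightarrow$(1) is clear.

Let $k$ be infinite. If $G$ is reductive, then $P(k)\times P^-(k)$ is Zariski dense in $P\times P^-$, by \cite[18.3]{Bor91} applied to $Z$. So $K(f,\eta,\delta)$ is dense in $O(f,\eta)$. In case (C) all $A_e$ are trivial, so $\overline{O(f,\eta)}(k)$ is the union of the $K(e,\xi,1)$ with $(e,\xi)\preceq(f,\eta)$. These lie in the Zariski closure of $K(f,\eta,1)$ by (3), since $k^\times$ is dense in $\mathbb A^1$.
\end{proof}

\begin{remark}\label{wonderful}
For the wonderful compactification, the sets $C_e$ with $e\in\Lambda$ are the sets of lattice points in the relative interiors of the faces of the dominant chamber. So $e\mapsto I_e$ identifies $\Lambda$ with the set of subsets of $\Delta$, and $J_e=\emptyset$. The standard pairs are the pairs $(\sigma\rho,\tau)$ of \cite{CL25}. In their notation, the criterion of Theorem~\ref{order} says that $I_1\subset I_2$ and that some $v\in W_{I_2}$ satisfies $\sigma_2\rho_2v\leq\sigma_1\rho_1$ and $\tau_2v\leq\tau_1$.
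\end{remark}

\section{Topological closure}\label{sectop}

In this section $k$ is a non-discrete $T_1$ topological field.

\begin{proof}[Proof of Theorem~\ref{top}]
Let $z\in Z_f(k)$ and $z'\in Z_e(k)$ represent $\delta$ and $\epsilon$. The quotient map $Z_e(k)\to A_e$ is open. So for $e\leq f$, the class $\epsilon$ lies in the closure of $\rho_{ef}(\delta)$ if and only if
\begin{equation}\label{closurecond}
z'\in\cl(Z(k)ez).
\end{equation}
The set $F=\cl K(f,\eta,\delta)$ is a union of $P(k)\times P^-(k)$-orbits.

Suppose that $(e,\xi)\preceq(f,\eta)$ and that \eqref{closurecond} holds. Let $(a,b)$ be the standard pair of $\xi$. Since $0\in\cl(k^\times)$, Proposition~\ref{limit} gives $\dot a\,ez\,\dot b^{-1}\in F$. Hence $F$ contains $\dot aZ(k)ez\,\dot b^{-1}$. Being closed, it contains $\dot az'\dot b^{-1}$, and therefore all of $K(e,\xi,\epsilon)$.

Conversely, suppose that $K(e,\xi,\epsilon)\subset F$. The topology is finer than the Zariski topology, so $(e,\xi)\preceq(f,\eta)$. By translation, $z'$ lies in the closure of $G(k)zG(k)=\bigcup_{\eta'}K(f,\eta',\delta)$. The set $\Omega_e^0(k)$ is an open neighbourhood of $z'$ on which $r_e$ is continuous. By Lemma~\ref{chart}, $r_e$ fixes $z'$ and maps $\Omega^0_e(k)\cap G(k)zG(k)$ into $Z(k)ez$. This gives \eqref{closurecond}.
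\end{proof}

\begin{corollary}\label{local}
Assume that we are in case (A) and that $k$ is a local field. Then
\[
\cl K(f,\eta,\delta)=\coprod_{(e,\xi)\preceq(f,\eta)}K(e,\xi,\rho_{ef}(\delta)).
\]
Moreover, $G(k)$ is dense in $X(k)$ if and only if $X$ is unobstructed.
\end{corollary}

\begin{proof}
By Lemma~\ref{normal}, the morphism $Z\to Z_e$ is smooth, hence open on $k$-points. So $A_e$ is discrete, and the formula follows from Theorem~\ref{top}. Taking $f=1$, we find $\cl G(k)=\bigcup_{e,\xi}K(e,\xi,1)$.
\end{proof}

\section{The obstruction groups}\label{secobs}

We now drop the assumption that $X$ is open in a monoid. We prove Theorem~\ref{obs}, and then discuss the hypotheses (A)--(C).

\subsection{Realization of obstructions}
Let $X$ be a normal embedding of a reductive group, and let $e\in\Lambda$, $\lambda\in C_e$ and $L=L(\lambda)$. Let $R$ be the stabilizer of $e$ for the left action of $L$. It contains the image of $\lambda$. In the notation of \S\ref{reduction}, the stabilizer of $\hat e$ in $L\times\Gm$ projects isomorphically onto $R$, and $H_{\hat e}=q^{-1}(Le)$. So $R$ is normal in $L$, and by Lemma~\ref{normal} both $R$ and $R\cap Z$ are smooth and connected. Moreover,
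\begin{equation}\label{criterion}
A_e=1\quad\Longleftrightarrow\quad L(k)\to(L/R)(k)\text{ is surjective}.
\end{equation}
Indeed, the implication from left to right follows from Lemma~\ref{comm}~(1). Conversely, surjectivity gives $Z_e(k)\subset G(k)e$, and then $A_e=1$ by Theorem~\ref{decomp}.

We show that every possible pair $(L,R)$ occurs.

\begin{proposition}\label{realize}
Let $G$ be reductive, let $\lambda\neq0$ be dominant, and let $R$ be a smooth connected normal $k$-subgroup of $L=L(\lambda)$ containing the image of $\lambda$. There is a normal projective embedding of $G$ in which $e=\lim_{t\to0}\lambda(t)$ has stabilizer $R$ in $L$.
\end{proposition}

\begin{proof}
Put $Q=P(\lambda)$. There is a $k$-character $\theta$ of $Q$ such that $\langle\theta,\lambda\rangle<0$ and the line bundle $G\times^Q\theta$ on $G/Q$ is ample. If $Q\neq G$, take the character of the anticanonical bundle. If $Q=G$, then $\lambda$ is central, and any character that is negative on $\lambda$ will do.

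Let $V_0$ and $V_2$ be faithful representations of $L/R$ and of $G$ respectively, each having a trivial direct summand. For large $n$, the $Q$-module $F=V_0\otimes\theta^n$ defines a globally generated bundle $G\times^QF$, and $m=n\langle\theta,\lambda\rangle$ is smaller than every weight of $\lambda$ in $V_2$. Let $V_1$ be the $G$-module of global sections of this bundle. Restriction to the open cell embeds $V_1$ into $k[U(-\lambda)]\otimes F$ as an $L$-module. The weights of $\lambda$ in $k[U(-\lambda)]$ are nonnegative, and only the constants have weight $0$. Also, $\lambda$ acts on $F$ with the single weight $m$, and evaluation at $1$ maps $V_1$ onto $F$. So the lowest weight space of $\lambda$ in $V=V_1\oplus V_2$ is isomorphic to $F$ as an $L$-module.

By the choice of $V_2$, the map $G\to\PP(\End V)$ is an immersion. Let $X'$ be the closure of its image. The limit of $\lambda$ in $X'$ is the class of the projector onto the lowest weight space. Its stabilizer in $L$ is the subgroup that acts on $V_0$ by scalars, which is $R$. In the normalization of $X'$, the stabilizer of the limit is a subgroup scheme of $R$ of the same dimension. It equals $R$ because $R$ is smooth and connected.
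\end{proof}

\begin{proof}[Proof of Theorem~\ref{obs}]
(1) The smooth case is part of Theorem~\ref{decomp}. In case (A), the set $A_e$ injects into $H^1(k,R\cap Z)$, and $R\cap Z$ is smooth and connected. If $k$ is finite, this cohomology set is trivial by Lang's theorem. If $G$ is split, then $R\cap Z$ is a split torus, and Hilbert's Theorem 90 applies.

(2) Every $k$-cocharacter is $G(k)$-conjugate to a dominant element of $X_*(S)$, and $A_e$ is trivial for $e=1$. So the assertion follows from \eqref{criterion} and Proposition~\ref{realize}.

(3) Here $Z$ is a maximal torus. The absolute simple roots $\alpha_1,\alpha_2,\alpha_3$ identify it with $\mathrm{Res}_{k'/k}\Gm\times\Gm$. The cocharacter $\lambda(t)=(t,t)$ is regular and dominant, so $L(\lambda)=Z$. The character $\chi=\alpha_1-2\alpha_2+\alpha_3$ is given by $\chi(x,y)=N_{k'/k}(x)y^{-2}$. It is primitive and vanishes on $\lambda$, so $R=\ker\chi$ is a torus containing the image of $\lambda$. Proposition~\ref{realize} yields an embedding with
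\[
A_e=k^\times/\chi(Z(k))=k^\times/N_{k'/k}(k'^\times).
\]
For $k=\mathbb Q$ this group is infinite, since the inert primes have distinct classes. For $k=\mathbb R$ it has order $2$. We conclude by Theorem~\ref{decomp} and Corollary~\ref{local}.
\end{proof}

\subsection{Necessity of the hypotheses}\label{hypotheses}
The decomposition of Theorem~\ref{decomp} fails in each of the following examples. In the first three we have $S=1$, so it would assert that $X(k)=G(k)$.

\begin{enumerate}
\item \emph{A smooth embedding of a group that is not quasi-reductive.} Take $G=\mathbb G_a^2\subset X=\PP^2$.

\item \emph{An embedding that is not locally linear.} Let $X$ be the projective closure of the real cubic $y^2=x^2(x-1)$. Its smooth locus $G$ is an anisotropic torus, and the node is a real point.

\item \emph{A normal embedding of a quasi-reductive group.} Let $k=\mathbb F_p(t_1,t_2)$, and let $G\subset\mathbb G_a^3$ be defined by
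\[
x+x^{p^2}+t_1y^{p^2}+t_2z^p=0.
\]
This group is smooth and connected. It is wound, hence quasi-reductive, because the principal part $x^{p^2}+t_1y^{p^2}+t_2z^p$ has no nontrivial zero over $k$ \cite[B.1.7]{CGP15}. Its closure $X$ in $\PP^3$ is a hypersurface. The boundary is the Cartier divisor $x^{p^2}+t_1y^{p^2}=0$ in the plane at infinity, which is integral. So $X$ is regular in codimension one, and hence normal. The boundary contains the rational point $(x:y:z)=(0:0:1)$.

\item \emph{A reductive monoid over an imperfect field.} Let $k$ be imperfect of characteristic $p$, let $G=\Gm\times\SL_2$, and let $\mathrm{Fr}$ be the Frobenius endomorphism of $\SL_2$. Let $X$ be the closure of $\{(t,tg,\mathrm{Fr}(g))\}$ in $\mathbb A^1\times\mathrm{Mat}_2\times\SL_2$. It contains $\{0\}\times\{0\}\times\SL_2$, on which $G(k)$ acts through $\SL_2(k^p)$. For $c\in k\setminus k^p$, the $P(k)\times P^-(k)$-orbit of $\bigl(0,0,\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)\bigr)$ contains no monomial element.
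\end{enumerate}

\end{document}
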